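\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{{\bf R}}
\def\ep{\varepsilon}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Exact rates in the central limit theorem for Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The remainder in the Edgeworth-type expansion of the relative Fisher
information of normalized sums is shown to be governed by the second moment of
one summand beyond the level $\sqrt{(s-2)\,n\log n}$. This yields the optimal
remainder $o((n\log n)^{-(s-2)/2})$, for all real $s>2$ and in every dimension,
under a tail condition which is also necessary. An explicit asymptotic
equivalent of the relative Fisher information is obtained without any moment
assumption beyond the second.
\end{abstract}

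\maketitle

\section{\bf Introduction}

Let $Y$ be a random vector in $\R^d$ with a weakly differentiable density $p$.
Its Fisher information is $I(Y)=\int|\nabla p|^2/p\,dx$; when there is no such
density, $I(Y)=\infty$. If $Y$ has mean zero and identity covariance matrix, its
distance from a standard normal vector $Z$, with density $\varphi$, is measured by
$$
I(Y\|Z)=I(Y)-d=\int\frac{|\nabla p(x)+xp(x)|^2}{p(x)}\,dx .
$$
Throughout, $X,X_1,X_2,\dots$ are independent copies of a random vector in $\R^d$
with mean zero and identity covariance matrix, and
$Z_n=(X_1+\dots+X_n)/\sqrt n$. We always assume that
$$
I(Z_{n_0})<\infty\quad\text{for some } n_0, \eqno(1.1)
$$
since otherwise there is nothing to estimate.

For $d=1$, Johnson and Barron [J-B] proved that (1.1) implies $I(Z_n\|Z)\to0$.
Under a Poincar\'e inequality, the rate $O(1/n)$ was obtained in [J-B] and
[A-B-B-N]; see [J] for a weaker spectral hypothesis and [D-W-X] for higher
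dimensions. The strongest result under moment conditions that we know of is due
to Bobkov, Chistyakov and G\"otze ([B-C-G2], Theorems 1.1 and 14.1). It states
that, if $d=1$ and $\E|X|^s<\infty$ with $s>2$, then the remainder
$$
R_n=R_{n,s}=I(Z_n\|Z)-\frac{c_1}{n}-\dots-\frac{c_k}{n^k},\qquad
k=\Big[\frac{s-2}2\Big],
$$
satisfies
$$
R_n=o\big(n^{-(s-2)/2}(\log n)^{-(s-3)/2}\big). \eqno(1.2)
$$
In Remark 14.3 there, they expect that the power of the logarithm can be
improved. For the relative entropy in dimension one, the same authors [B-C-G1]
had reached the remainder $o((n\log n)^{-(s-2)/2})$. For $2<s<4$ they also gave
examples which match it up to a factor $(\log n)^{\eta}$ with any $\eta>1$.

The coefficients are defined as follows. Let $\gamma_j(v)$ be the $j$-th cumulant
of $v\cdot X$, viewed as a polynomial in $v$. Introduce polynomials $P_j$, $Q_j$ by
$$
\exp\Big\{\sum_{j\ge3}\frac{\gamma_j(v)}{j!}\,u^{j-2}\Big\}=1+\sum_{j\ge1}P_j(v)u^j,
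\qquad \int e^{it\cdot x}Q_j\varphi\,dx=P_j(it)\,e^{-|t|^2/2},
$$
where the first identity is formal, and put
$$
c_j=\sum_{l=2}^{2j}(-1)^l\sum_{r_1+\dots+r_l=2j}
\int(\nabla Q_{r_1}\cdot\nabla Q_{r_2})\,Q_{r_3}\cdots Q_{r_l}\,\varphi\,dx
\qquad(r_i\ge1). \eqno(1.3)
$$
Only moments of order at most $2j+1$ enter $c_j$. For $d=1$ these are the
coefficients of [B-C-G2]; for instance, $c_1=\frac12(\E X^3)^2$.

Our first result gives the optimal remainder, together with a converse.

\stm{Theorem 1.1}{Let $s>2$ be real and $k=[(s-2)/2]$. Each of the conditions

$a)$ $\P\{|X|>x\}=O(x^{-s})$ as $x\to\infty$;

$b)$ $\P\{|X|>x\}=o(x^{-s})$ as $x\to\infty$;

$c)$ $\E|X|^s<\infty$

\noindent holds if and only if $\E|X|^{2k+1}<\infty$ and, respectively,

$a')$ $R_n=O((n\log n)^{-(s-2)/2})$;

$b')$ $R_n=o((n\log n)^{-(s-2)/2})$;

$c')$ $\sum_{n\ge n_0}\frac1n\,(n\log n)^{(s-2)/2}\,|R_n|<\infty$.}

The requirement $\E|X|^{2k+1}<\infty$ ensures that $R_n$ is defined, and it is
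void for $s<4$. As $c)$ implies $b)$, the theorem improves (1.2) by the factor
$\sqrt{\log n}$, under a weaker hypothesis and in every dimension.
Characterizations of this kind for the Kolmogorov distance go back to Ibragimov
[I] and Heyde [He].

Behind Theorem 1.1 is a description of the remainder itself. Put
$$
L(x)=\E\,|X|^2\,1_{\{|X|>x\}},\qquad b_n=\sqrt{(s-2)\,n\log n}.
$$

\stm{Theorem 1.2}{Let $s>2$, and let $\E|X|^p<\infty$ for all $p<s$. For every
$\eta\in(0,1)$ there is $c>0$ such that, for all large $n$,
$$
(1-\eta)L\big((1+\eta)b_n\big)-n^{-\frac{s-2}2-c}\ \le\ R_n\ \le\
(1+\eta)L\big((1-\eta)b_n\big)+n^{-\frac{s-2}2-c}.
$$}

The level $b_n$ is known in the theory of large deviations as the point where one
large summand takes over from the normal approximation, cf. [N].

\stm{Corollary 1.3}{$a)$ If $\P\{|X|>x\}$ is regularly varying with index $-s$,
$s>2$, then
$$
R_n\sim L(b_n)\sim\frac s{s-2}\,b_n^2\,\P\{|X|>b_n\}.
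$$

$b)$ $I(Z_n\|Z)=O(1/n)$ if and only if $\P\{|X|>x\}=O(x^{-4}\log x)$.

$c)$ For every $s>2$ and every positive sequence $\delta_n\to0$, there is $X$ with
$\E|X|^s<\infty$ and $I(X)<\infty$ such that
$\limsup_n\,\delta_n^{-1}(n\log n)^{(s-2)/2}R_n=\infty$.}

These statements are tied to a power scale, and they give no rate when only the
second moment is finite. One would like to know the exact behavior of $I(Z_n\|Z)$
for {\it every} distribution. To state the answer, let $\tilde p_n$ be the density
of $\sqrt{1-1/n}\,Z+X/\sqrt n$, with $Z$ independent of $X$, and define
$$
h_n=n\Big(\frac{\tilde p_n}{\varphi}-1\Big),\qquad
\Lambda_n=\int\frac{|\nabla h_n|^2}{1+|h_n|}\,\varphi\,dx .
$$
The function $h_n$ depends linearly on the law of $X$, and no convolution powers
of this law are involved.

\stm{Theorem 1.4}{If $X$ is not normal, then $I(Z_n\|Z)/\Lambda_n\to1$ as
$n\to\infty$.}

The function $(1+h_n)\varphi$ consists of the first two terms of Bergstr\"om's
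expansion [Be]. Theorem 1.4 is thus an analogue, for Fisher information, of Hall's
leading term approach to the Kolmogorov distance [Ha]. For the heaviest tails
compatible with finite variance, the equivalent takes a simple form.

\stm{Theorem 1.5}{If $L$ is positive and slowly varying, then
$$
I(Z_n\|Z)\sim L\Big(\sqrt{2n\log\big(1/L(\sqrt n)\big)}\,\Big).
$$}

As in [B-C-G2], we separate a ball of radius of logarithmic order from its
complement. However, we first sort the summands by size. The sum of the small ones
admits a local approximation with small relative error, two or more large ones are
negligible, and a single large one can be treated explicitly. All assertions
concern a fixed distribution, and no uniformity in the dimension is claimed.

Sections 2--4 carry out this reduction. Theorem 1.4 is proved in Section 5.
The contribution of a large summand is evaluated in Section 6, which also contains
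the proof of Theorem 1.5. Section 7 is devoted to Theorem 1.2, and Section 8 to
Theorem 1.1 and Corollary 1.3.

\section{\bf Comparison of one summand with the normal law}

If $X$ is normal, then $R_n=0$ and the assertions above which allow this case are
trivial. From now on $X$ is not normal, and $n$ is sufficiently large. The letters
$C,c$ denote positive constants which may depend on the law of $X$ and on fixed
parameters, but not on $n$.

We use two standard consequences of (1.1). If $f$ is the characteristic function
of $X$, then
$$
|f(t)|\le C|t|^{-1/n_0},\qquad \sup_{|t|\ge t_0}|f(t)|<1\quad(t_0>0), \eqno(2.1)
$$
$$
I(Z_n)\le 2I(Z_{n_0})\qquad(n\ge n_0). \eqno(2.2)
$$
Indeed, $Z_{n_0}$ has a density whose gradient has $L^1$-norm at most
$\sqrt{I(Z_{n_0})}$, which gives (2.1). The bound (2.2) follows from Stam's
inequality $1/I(Y+Y')\ge1/I(Y)+1/I(Y')$ for independent $Y,Y'$ ([S]; see [C] for
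$\R^d$), applied to blocks of $n_0$ summands.

Let $\mu$ and $\sigma$ be the laws of $X/\sqrt n$ and $Z/\sqrt n$. We write
$\hat\mu(z)=\int e^{iz\cdot y}\,d\mu(y)$, and similarly for other measures and
functions. For complex $z$ the dot product is bilinear, and $z^2=z\cdot z$.
Our small parameter is
$$
\ep=\ep_n=n\max_{|t|\le1}|\hat\mu(t)-\hat\sigma(t)|,
$$
and we put $L_n=L(\sqrt n)$. By Taylor's formula,
$$
\ep_n\le\E|X|^2\min\Big(1,\frac{|X|}{\sqrt n}\Big)+\frac1n
=\frac1{\sqrt n}\int_0^{\sqrt n}L(x)\,dx+\frac1n . \eqno(2.3)
$$
In particular, $\ep_n\to0$.

\stm{Lemma 2.1}{There is an integer $r\ge1$ such that $\ep\ge n^{-r}$ and
$L_n\le C\ep$. Moreover, for every bounded smooth function $\psi$,
$$
n\,\Big|\int\psi\,d(\mu-\sigma)\Big|\le C\ep\|\psi\|,\qquad
\|\psi\|=\sup|\psi|+\max_{|j|\le2r+2}\ \sup_{|y|\le1}|\partial^j\psi(y)| . \eqno(2.4)
$$}

\pf{Proof} Given $r\ge1$, let $\omega$ be the characteristic function of a smooth
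symmetric density supported in $|t|\le1/r$. It is a real Schwartz function, and
$1-\omega(y)$ is comparable to $\min(1,|y|^2)$. If $P$ is a polynomial and
$1\le j\le r$, then $P\omega^j$ is the Fourier transform of a smooth function
supported in the unit ball. Hence
$$
n\,\Big|\int P\omega^j\,d(\mu-\sigma)\Big|\le C_P\,\ep . \eqno(2.5)
$$
Expand $|y|^2(1-\omega(y))^r$ by the binomial formula. Since $\mu$ and $\sigma$
have equal second moments, and $n\int|y|^{2r+2}d\sigma\le C_rn^{-r}$, we get
$$
n\int|y|^2\min(1,|y|^{2r})\,d(\mu+\sigma)\le C_r(\ep+n^{-r}). \eqno(2.6)
$$
If $\liminf n^r\ep_n<\infty$, then (2.6) shows that
$\E|X|^{2r+2}1_{\{|X|\le\sqrt n\}}$ is bounded along a subsequence, so
$\E|X|^{2r+2}<\infty$. Suppose this happens for all $r$. The normal law is
determined by its moments, so there is a least order $j\ge3$ at which the moments
of $X$ and $Z$ differ. Then $\ep_n\sim cn^{1-j/2}$, a contradiction for $r>j/2$.

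Thus we may fix $r$ with $n^r\ep_n\to\infty$. The right-hand side of (2.6) is then
at most $C\ep$, and $L_n\le C\ep$ follows. Finally, let $P$ be the Taylor
polynomial of $\psi/\omega$ at zero of degree $2r+1$. Its coefficients are bounded
by $C\|\psi\|$, and $|\psi-P\omega|\le C\|\psi\|\min(1,|y|^{2r+2})$. So (2.4)
follows from (2.5) and (2.6). \qed

\section{\bf Densities of truncated sums}

Fix $A\ge8$ and $0<\delta\le\frac1{10}$, to be specified in each application, and put
$$
T=\sqrt{\log(1/\ep)},\qquad M=\frac{\delta T}{3A},\qquad B=\{x:|x|\le AT\}.
$$
Thus $T\to\infty$, $T^2\le r\log n$, and $e^{2AMT}=\ep^{-2\delta/3}$. Take a smooth
function $0\le\chi\le1$ which equals $1$ for $|y|\le1$ and $0$ for $|y|\ge2$.
We split $\mu$ by setting
$$
d\alpha(y)=\chi(y/M)\,d\mu(y),\qquad \nu=n(\mu-\alpha).
$$
The measure $\nu$ lives on $|y|\ge M$, is dominated by $n\mu$, and coincides with
$n\mu$ on $|y|\ge2M$. Hence
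$$
\int|y|^2\,d\nu\le L_n,\qquad \nu(\R^d)\le L_n/M^2. \eqno(3.1)
$$
We write $z=t-i\theta$ with $t,\theta\in\R^d$, and define $w$ by
$$
\hat\alpha(z)=e^{-z^2/2n}\Big(1+\frac{w(z)}n\Big).
$$

\stm{Lemma 3.1}{For all $z$,
$$
|w(z)|\le C\ep\,(1+|z|)^{2r+2}\,e^{2M|\theta|+|z|^2/n}. \eqno(3.2)
$$
In particular, $|w(z)|\le\ep^{1-\delta}$ if $|t|\le T^2$ and $\theta\in B$.
Moreover, for $\theta\in B$, $n/3\le m\le n$ and $\rho\ge0$,
$$
\int_{|t|\ge\rho}(1+|t|)^2\,|\hat\alpha(t-i\theta)|^m\,dt
\le Ce^{|\theta|^2/2}\big(e^{-c\rho^2}+e^{-cn}\big). \eqno(3.3)
$$}

\pf{Proof} We have $w=n(\hat\alpha-\hat\sigma)\,e^{z^2/2n}$. Apply (2.4) to
$\chi(y/M)e^{iz\cdot y}$, whose norm is at most $C(1+|z|)^{2r+2}e^{2M|\theta|}$.
The remaining part of $n(\hat\alpha-\hat\sigma)$ is bounded by
$$
n\int_{|y|\ge1}e^{|\theta||y|}\,d\sigma\le
ne^{|\theta|^2/n}\int_{|y|\ge1}e^{n|y|^2/4}\,d\sigma\le
Cne^{-n/8}e^{|\theta|^2/n}\le \ep\, e^{|\theta|^2/n}.
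$$
This proves (3.2). In particular, uniformly in $\theta\in B$, we have
$\hat\alpha(-i\theta)\to1$ and $\hat\alpha(-i\theta)^m\le Ce^{|\theta|^2/2}$.

For a finite positive measure $\lambda$, the defect $\hat\lambda(0)-|\hat\lambda(v)|$
increases with $\lambda$, by the triangle inequality. Let $\lambda_a$ be the law of
$X$ restricted to the ball $|x|\le a$. For some $a_0$, the normalized measure
$\lambda_{a_0}$ has a non-degenerate covariance matrix. Hence the defect of every
$\lambda_a$ with $a\ge a_0$ is at least $c|v|^2$ on a fixed ball $|v|\le v_0$.
Outside this ball it is at least $1-|f(v)|-2\P\{|X|>a\}$, which by (2.1) is bounded
away from zero for a large fixed $a$. Now, $e^{\theta\cdot y}d\alpha\ge\frac12\,d\mu$
on $|y|\le a/\sqrt n$. Therefore
$$
|\hat\alpha(t-i\theta)|\le\hat\alpha(-i\theta)-c\min(1,|t|^2/n)
\le\hat\alpha(-i\theta)\,e^{-c'\min(1,|t|^2/n)}.
$$
This gives (3.3) for the part of the integral with $|t|\le n^{2n_0(r+1)}$.

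For larger $t$ we use the smoothness of the cutoff. The derivatives of
$\psi(y)=\chi(y/M)e^{\theta\cdot y}$ up to order $d+1$ have $L^1$-norms at most
$CT^{2d+1}e^{2AMT}\le n^r$. So $|\hat\psi(v)|\le Cn^r(1+|v|)^{-d-1}$. In the identity
$$
\hat\alpha(t-i\theta)=(2\pi)^{-d}\int\hat\psi(v)\,f\Big(\frac{t-v}{\sqrt n}\Big)\,dv,
$$
use (2.1) for $|v|\le|t|/2$ and $|f|\le1$ otherwise. For $|t|\ge n^{2n_0(r+1)}$ this gives
$$
|\hat\alpha(t-i\theta)|\le Cn^{r+1/2}|t|^{-1/n_0}\le|t|^{-1/(2n_0)}.
$$
This region thus contributes at most $e^{-n}$ to (3.3). \qed

\medskip
By (3.3), for $n/3\le m\le n$ the measure $\alpha^{*m}$ has a compactly supported
density $u_m$ of class $C^2$. Fourier inversion for $e^{\theta\cdot x}u_m(x)$ yields
$$
\partial^ju_m(x)=(2\pi)^{-d}\int(-iz)^je^{-iz\cdot x}\,\hat\alpha(z)^m\,dt,
\qquad|j|\le2,\quad\theta\in B. \eqno(3.4)
$$
This is Cram\'er's method of conjugate distributions. We first use it to bound
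the tails. Introduce the operator
$$
Du(x)=\nabla u(x)+xu(x).
$$

\stm{Proposition 3.2}{For $n/3\le m\le n$, we have $\int|\nabla u_m|^2/u_m\,dx\le C$ and
$$
\int_{B^c}\Big(\frac{|Du_m|^2}{u_m}+(T^2+|x|^2)\,u_m\Big)\,dx\le\ep^{A-1}. \eqno(3.5)
$$}

\pf{Proof} Let $\lambda=1$ or $\lambda=T$. Taking $\theta=\lambda x/|x|$ in (3.4) and
$\rho=0$ in (3.3), we get
$|\partial^ju_m(x)|\le C\lambda^2e^{\lambda^2/2-\lambda|x|}$ for $|j|\le2$.

Next we recall a local form of Glaeser's inequality [G]. Let $u\ge0$ be of class
$C^2$, and let $\kappa$ bound the norm of its Hessian on the unit ball around $x$.
Then $0\le u(x)-a|\nabla u(x)|+a^2\kappa/2$ for $0\le a\le1$. If $u(x)>0$, the choice
$a^2=u(x)/(u(x)+\kappa)$ gives $|\nabla u(x)|^2\le\frac94\,u(x)(u(x)+\kappa)$.
If $u(x)=0$, then $\nabla u(x)=0$. Consequently,
$$
u_m(x)+\frac{|\nabla u_m(x)|^2}{u_m(x)}\le C\lambda^2e^{\lambda^2/2+\lambda-\lambda|x|}.
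$$
With $\lambda=1$ we obtain the first assertion. With $\lambda=T$, the integral in (3.5)
is at most $CT^Ce^{T^2/2+T-AT^2}\le\ep^{A-1}$. \qed

\medskip
Inside $B$ we take $\theta=x$ instead. Write $\hat u(z)=e^{-z^2/2}F(z)$. Since
$e^{-iz\cdot x-z^2/2}=(2\pi)^d\varphi(x)\varphi(t)$ for $z=t-ix$, the inversion
formula becomes
$$
\frac{u(x)}{\varphi(x)}=\int F(t-ix)\,\varphi(t)\,dt,\qquad
\frac{Du(x)}{\varphi(x)}=-i\int t\,F(t-ix)\,\varphi(t)\,dt. \eqno(3.6)
$$
For $u=u_m$ and $x\in B$, (3.3) shows that the region $|t|>T^2$ contributes
$O(e^{-cT^4})$ to both integrals. This is smaller than any power of $\ep$.

Let $\varphi_*$ be the density of $\sigma^{*(n-1)}$, and put
$$
g_0=\varphi+n(\alpha-\sigma)*\varphi_*,\qquad g_1=\nu*\varphi_*,\qquad
g=g_0+g_1=(1+h_n)\varphi .
$$

\stm{Proposition 3.3}{On $\R^d$,
$$
|g_0-\varphi|+|Dg_0|\le\Theta\varphi,\qquad
\Theta(x)=C\ep(1+|x|)^{2r+2}e^{2M|x|+|x|^2/n}. \eqno(3.7)
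$$
Here $\Theta\le\ep^{1-\delta}$ on $B$, and for every fixed $j$,
$$
\int_{B^c}(1+|x|)^j(1+\Theta)^2\varphi\,dx\le\ep^A. \eqno(3.8)
$$
Furthermore, on $B$,
$$
|u_n-g_0|+|D(u_n-g_0)|\le C\ep^{2-2\delta}\varphi, \eqno(3.9)
$$
$$
|u_{n-1}-\varphi_*|+|D(u_{n-1}-\varphi_*)|\le C\ep^{1-\delta}\varphi_*. \eqno(3.10)
$$}

\pf{Proof} The functions $F$ which correspond to $g_0$, $u_n$, $\varphi_*$ and
$u_{n-1}$ are, respectively,
$$
1+w,\qquad(1+w/n)^n,\qquad e^{z^2/2n},\qquad e^{z^2/2n}(1+w/n)^{n-1}.
$$
For $g_0$ and $\varphi_*$, (3.6) is valid for all $x$. So (3.7) follows from (3.2).
On $B^c$ we have $2M|x|\le|x|^2/900$, and the integrand in (3.8) is at most
$Ce^{-|x|^2/3}$. Its integral is at most $e^{-A^2T^2/4}\le\ep^A$.

Let $x\in B$. For all four functions the region $|t|>T^2$ contributes
$O(e^{-cT^4})$ to (3.6). For $|t|\le T^2$ we have $(1+w/n)^n=1+w+O(\ep^{2-2\delta})$,
$(1+w/n)^{n-1}=1+O(\ep^{1-\delta})$, and $|e^{z^2/2n}|\le C$. Since
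$\varphi_*/\varphi\to1$ uniformly on $B$, (3.9) and (3.10) follow. \qed

\medskip
As $D\varphi_*=-x\varphi_*/(n-1)$, we also conclude that, uniformly on $B$,
$$
u_m/\varphi\to1,\quad|Du_m|\le u_m\quad(m=n-1,\,n),\qquad
|Du_n|\le C\ep^{1-\delta}u_n. \eqno(3.11)
$$

\section{\bf Fisher information as a functional of pairs}

It is convenient to treat $Dp$ and $p$ as independent arguments. By a pair
$\Pi=(V,q)$ we mean a vector field $V$ and a function $q\ge0$ on $\R^d$. Set
$$
J(\Pi)=\int\frac{|V|^2}q\,dx,\qquad H(\Pi)=J(\Pi)+\int(T^2+|x|^2)\,q\,dx,
$$
with $0/0=0$ and $a/0=\infty$ for $a>0$. If $p_n$ is the density of $Z_n$, then
$I(Z_n\|Z)=J(Dp_n,p_n)$. By Cauchy's inequality, $J$ and $H$ are subadditive, both
for sums and for integrals of pairs. For lower bounds we use the inequality
$$
\frac{|V|^2}q\ge2\psi\cdot V-|\psi|^2q\qquad(\psi\in\R^d), \eqno(4.1)
$$
which underlies the usual variational formula for Fisher information (see [B-R-T]
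for a recent use in the central limit theorem).

\stm{Lemma 4.1}{Let $\Pi=(V,q)$ satisfy $|V|\le C(T+|x|)\,q$ and $H(\Pi)<\infty$.
Then $|J(\Pi+\Pi')-J(\Pi)|\le C'H(\Pi')$ for every pair $\Pi'$, where $C'$ depends
on $C$ only.}

\pf{Proof} The upper bound is subadditivity. For the lower one, let $\Pi'=(V',q')$
and apply (4.1) with $\psi=V/q$:
$$
\frac{|V+V'|^2}{q+q'}\ge\frac{|V|^2}q+2\psi\cdot V'-|\psi|^2q'
\ge\frac{|V|^2}q-\frac{|V'|^2}{q'}-2|\psi|^2q'. \qquad\qed
$$

Define the convolution of a measure with a pair by
$$
\nu\star(V,q)(x)=\int\big(V(x-y)+y\,q(x-y),\ q(x-y)\big)\,d\nu(y),
$$
so that $\nu\star(Du,u)=(D(\nu*u),\nu*u)$. Subadditivity and (3.1) give
$$
H(\nu\star\Pi)\le2\nu(\R^d)H(\Pi)+4\int|y|^2d\nu\int q\,dx
\le\frac{CL_n}{T^2}\,H(\Pi). \eqno(4.2)
$$
Note also that, if $\Pi=(V,q)$ vanishes outside $B$ and $|V|\le q$, then $\nu\star\Pi$
satisfies the pointwise hypothesis of Lemma 4.1. Indeed, $x-y\in B$ implies
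$|y|\le|x|+AT$.

Put $\Pi_m=(Du_m,u_m)\,1_B$.

\stm{Proposition 4.2}{We have
$$
I(Z_n\|Z)=J(\Pi_n+\nu\star\Pi_{n-1})+O\big(L_n^2\,T^{-2}+\ep^{A-1}\big).
$$}

\pf{Proof} Expand $\mu^{*n}=(\alpha+\nu/n)^{*n}$, and group the terms with at least
two factors $\nu$ according to the position $j$ of the second one. This gives
$$
p_n=u_n+\nu*u_{n-1}+\sum_{j=2}^n\frac{j-1}{n^2}\ \nu*\nu*v_j,
$$
where $v_j$ is the density of $\alpha^{*(j-2)}*\mu^{*(n-j)}$. Either $j-2\ge n/3$ or
$n-j\ge n/2$. By Proposition 3.2 in the first case, and by (2.2) in the second, one
of these two factors has a density $u$ with $J(\nabla u,u)\le C$. The other factor
has mass at most one, so $J(\nabla v_j,v_j)\le C$ by subadditivity. Moreover,
$\int v_j\,dx\le1$ and $\int|x|^2v_j\,dx\le d$, because $\alpha\le\mu$. Hence
$H(Dv_j,v_j)\le CT^2$.

Applying (4.2) twice, we see that the pair associated with the sum over $j$ has
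$H\le CL_n^2T^{-2}$. By (3.5) and (4.2), the pairs $(Du_n,u_n)1_{B^c}$ and
$\nu\star\big((Du_{n-1},u_{n-1})1_{B^c}\big)$ have $H\le C\ep^{A-1}$. What is left of
$(Dp_n,p_n)$ is $\Pi_n+\nu\star\Pi_{n-1}$. By (3.11), Lemma 4.1 applies to it. \qed

\section{\bf The leading term. Proof of Theorem 1.4}

In this section $A=8$ and $\delta=\frac1{10}$. Since $Dg=\varphi\nabla h_n$, we have
$$
\Lambda_n=J(Dg,\tilde q),\qquad \tilde q=\varphi+|g-\varphi| .
$$

\stm{Lemma 5.1}{$\Lambda_n\ge c\,\ep^2$.}

\pf{Proof} Consider
$$
G(t)=e^{|t|^2/2}\hat g(t)=1+ne^{|t|^2/2n}\big(\hat\mu(t)-\hat\sigma(t)\big).
$$
The Fourier transform of $Dg$ equals $-ie^{-|t|^2/2}\nabla G(t)$, and $G(0)=1$. Hence
$$
\ep\le\max_{|t|\le1}|G(t)-1|\le e^{1/2}\int|Dg|\,dx
\le e^{1/2}\Big(\Lambda_n\int\tilde q\,dx\Big)^{1/2}.
$$
The last integral is bounded, by (3.1), (3.7) and (3.8). \qed

\pf{Proof of Theorem 1.4} {\it Step} 1. Put
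$$
(V',q')=\Pi_n+\nu\star\Pi_{n-1},\qquad
(V'',q'')=(Dg_0,\varphi)1_B+\nu\star\big((D\varphi_*,\varphi_*)1_B\big).
$$
Since $L_n\le C\ep$ and $T\to\infty$, Proposition 4.2 gives
$I(Z_n\|Z)=J(V',q')+o(\ep^2)$. By Proposition 3.3, $q'=(1+O(\ep^{1-\delta}))\,q''$.
By (3.9), (3.10) and subadditivity,
$$
J(V'-V'',q'')\le C\ep^{4-4\delta}+C\ep^{2-2\delta}\int(1+|y|)^2d\nu
=O(\ep^{3-2\delta})=o(\ep^2).
$$
The triangle inequality in $L^2(dx/q'')$ now yields
$$
\sqrt{I(Z_n\|Z)}=(1+o(1))\sqrt{J(V'',q'')}+o(\ep). \eqno(5.1)
$$

{\it Step} 2. Let $q=\varphi+g_1$. The pair $(Dg,q)$ is obtained from $(V'',q'')$ by
adding $(Dg_0,\varphi)1_{B^c}+\nu\star\big((D\varphi_*,\varphi_*)1_{B^c}\big)$. The added
pair has $H\le C\ep^A$, by (3.7), (3.8), (4.2) and $\varphi_*\le C\varphi$.
So Lemma 4.1 gives
$$
J(V'',q'')=J(Dg,q)+O(\ep^A). \eqno(5.2)
$$

{\it Step} 3. It remains to replace $q$ with $\tilde q$. First we note that
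$$
|Dg_1|\le C(1+|x|)\,q . \eqno(5.3)
$$
Indeed, $|\nabla g_1(x)|\le2\int|x-y|\,\varphi_*(x-y)\,d\nu(y)$. The part of this
expression with $|x-y|\le2|x|$ is at most $4|x|g_1(x)$. On the remaining part,
$|x-y|\varphi_*(x-y)\le Ce^{-|x-y|^2/4}\le C\varphi(x)$.

Next, $|\tilde q-q|\le|g_0-\varphi|\le\Theta\varphi$. Thus
$\tilde q=(1+O(\sqrt\ep))\,q$ outside the set $E=\{\Theta\varphi>\sqrt\ep\,q\}$,
and $E\subset B^c$. On $E$, (3.7) and (5.3) give
$|Dg|\le C\ep^{-1/2}(1+|x|)\Theta\varphi$. Both $q$ and $\tilde q$ dominate $\varphi$.
So, by (3.8), the set $E$ contributes at most $C\ep^{A-1}$ to each of $J(Dg,q)$ and
$J(Dg,\tilde q)$. Therefore
$$
J(Dg,q)=(1+o(1))\Lambda_n+O(\ep^{A-1}).
$$
Together with (5.1) and (5.2), this gives
$\sqrt{I(Z_n\|Z)}=(1+o(1))\sqrt{\Lambda_n}+o(\ep)$. Lemma 5.1 completes the proof. \qed

\medskip
For later use, we record a consequence of this theorem and Lemmas 2.1 and 5.1:
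$$
L(\sqrt n)\le C\sqrt{I(Z_n\|Z)}. \eqno(5.4)
$$

\section{\bf Contribution of a large summand}

Write
$$
J_0=J(\Pi_n)=\int_B\frac{|Du_n|^2}{u_n}\,dx .
$$
A shifted normal component of mass $\ell$ rises above the main one at its own center
when the shift exceeds $\sqrt{2\log(1/\ell)}$. This threshold is familiar from the
detection of sparse mixtures, cf. [D-J]. We show that larger shifts contribute their
second moment to the Fisher information, while smaller ones are negligible.

\stm{Proposition 6.1}{Let $\ell=\ell_n$ satisfy $L_n\le\ell$ and
$\ep^K\le\ell\le\ep^{1/K}$ for a fixed $K\ge1$, and let $A\ge2K+8$. Put
$S=\sqrt{2\log(1/\ell)}$. For every $\eta\in(0,1)$ there is $c>0$ such that
$$
(1-\eta)L\big((1+\eta)S\sqrt n\big)-\ell^{1+c}\le I(Z_n\|Z)-J_0
\le(1+\eta)L\big((1-\eta)S\sqrt n\big)+\ell^{1+c}.
$$}

\pf{Proof} The assumptions ensure that $2M\le S\le AT$ and $\ep^{A-1}\le\ell^2$.
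Write $\Pi_n=(V_0,q_0)$ and $\nu\star\Pi_{n-1}=(V_1,q_1)$. Also put
$\Pi_{n-1}=(\rho v,v)$, where $v=u_{n-1}1_B$. By (3.11), $|\rho|\le1$, $v\le2\varphi$
and $\int v\,dx\le1$. With $\rho_0=V_0/q_0$, there is the identity
$$
\frac{|V_0+V_1|^2}{q_0+q_1}=\frac{|V_0|^2}{q_0}+\frac{|V_1|^2}{q_0+q_1}
+\frac{q_0}{q_0+q_1}\,\big(2\rho_0\cdot V_1-|\rho_0|^2q_1\big).
$$
Here $|\rho_0|\le C\ep^{1-\delta}\le C\ell^{(1-\delta)/K}$, and
$\int(|V_1|+q_1)\,dx\le C\ell$ by (3.1). So Proposition 4.2 gives
$$
I(Z_n\|Z)-J_0=\Gamma+O(\ell^{1+c}),\qquad \Gamma=J(V_1,q_0+q_1).
$$

{\it Upper bound.} Split $\nu=\nu'+\nu''$, where $\nu'$ is the restriction of $\nu$ to
the ball $|y|\le(1-\eta)S$. Let $(V',q')=\nu'\star\Pi_{n-1}$. Then
$\Gamma\le J(V',q_0+q')+J(\nu''\star\Pi_{n-1})$, and
$$
J(\nu''\star\Pi_{n-1})\le\int(|y|+1)^2\,d\nu''\le(1+\eta)L\big((1-\eta)S\sqrt n\big).
$$
Next, $|V'|\le Sq'$, $q'\le C\ell$, and $\int q'dx\le\ell$. On the ball
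$|x|\le(1-\eta/2)S$ we have $q_0\ge\varphi/2\ge c\,\ell^{(1-\eta/2)^2}$. Hence this ball
contributes to $J(V',q_0+q')$ at most
$$
S^2\,\frac{C\ell}{\ell^{(1-\eta/2)^2}}\int q'dx\le CS^2\ell^{1+\eta/2}.
$$
Its complement contributes at most
$$
S^2\int_{|x|>(1-\eta/2)S}q'\,dx\le2S^2\ell\ \P\{|Z|>\eta S/2\}=O(\ell^{1+c}).
$$

{\it Lower bound.} Apply (4.1) with $\psi(x)=x\,1_{\{|x|>(1+\eta/2)S\}}$. As
$q_0\le2\varphi$, we have $\int|\psi|^2q_0\,dx=O(\ell^{1+c})$. Substituting $x=y+\xi$,
we find that
$$
\int\big(2\psi\cdot V_1-|\psi|^2q_1\big)\,dx=\iint G(y,\xi)\,v(\xi)\,d\xi\,d\nu(y),
$$
where
$$
G(y,\xi)=\big(|y+\rho(\xi)|^2-|\xi-\rho(\xi)|^2\big)\,1_{\{|y+\xi|>(1+\eta/2)S\}}.
$$
Since $G\ge-(1+|\xi|)^2$, the region $|\xi|>\eta S/4$ contributes at least
$-C\ell^{1+c}$. Now let $|\xi|\le\eta S/4$. The indicator then vanishes unless
$|y|\ge S$, so $G\ge0$. If, in addition, $|y|>(1+\eta)S$, the indicator equals one and
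$$
G\ge(|y|-1)^2-(|\xi|+1)^2\ge(1-\eta/2)\,|y|^2 .
$$
On this range of $y$ we have $\nu=n\mu$. Also,
$\int_{|\xi|\le\eta S/4}v\,d\xi\to1$ by (3.11). Thus
$\Gamma\ge(1-\eta)L((1+\eta)S\sqrt n)-C\ell^{1+c}$. Constant factors in the error terms
are absorbed by decreasing $c$. \qed

\pf{Proof of Theorem 1.5} By (2.3) and Karamata's theorem, $\ep\le CL_n$, and by
Lemma 2.1, $L_n\le C\ep$. So Proposition 6.1 applies with $\ell=L_n$, $K=2$, $A=12$ and
$\delta=\frac1{10}$. By (3.11), $J_0\le C\ep^{2-2\delta}=O(\ell^{9/5})$. Potter's bound
gives $L(S\sqrt n)\ge\ell/S$, so every term $O(\ell^{1+c})$ is $o(L(S\sqrt n))$.
Finally, $L((1\pm\eta)S\sqrt n)\sim L(S\sqrt n)$, and $\eta$ is arbitrary.
(For the facts on regular variation used here and below, see [B-G-T], Section 1.5.) \qed

\section{\bf Edgeworth-type expansions. Proof of Theorem 1.2}

Assume that $\E|X|^p<\infty$ for all $p<s$, where $s>2$. Then $L(x)\le x^{2-s+o(1)}$.
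By (2.3) and Lemma 2.1, $n^{-r}\le\ep\le n^{-c}$, so $T^2$ is of order $\log n$. Put
$$
\tau=\tfrac1{20}\min(1,s-2),\qquad\delta=\tau/r,
$$
and let $A$ be any fixed number so large that $A\ge 8$ and $\ep^A\le n^{-s}$.

\stm{Lemma 7.1}{With $k=[(s-2)/2]$ and some $c>0$,
$$
J_0=\frac{c_1}n+\dots+\frac{c_k}{n^k}+O\big(n^{-(s-2)/2-c}\big).
$$}

\pf{Proof} Let $N$ be the largest integer strictly less than $s$. Choose $p<s$ with
$p\ge\max(N,s-2\tau)$, and put $\Delta=n^{-(s-2)/2+2\tau}$. Let $|t|\le T^2$ and
$\theta\in B$. Considering the cases $|y|\le1$ and $|y|>1$ separately, we get
$$
\Big|\chi(y/M)e^{iz\cdot y}-\sum_{j=0}^N\frac{(iz\cdot y)^j}{j!}\Big|
\le C(1+|z|)^{N+1}e^{2M|\theta|}\,|y|^p\le\ep^{-\delta}|y|^p\le n^\tau|y|^p .
$$
Integration with respect to $\mu$ gives
$$
\hat\alpha(z)=\sum_{j=0}^N\frac{\E(iz\cdot X)^j}{j!\,n^{j/2}}+O(\Delta/n).
$$
Since $|z|\le C\log n$ and $N+1\ge s$, we may expand the logarithm and then the
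exponential function, to obtain
$$
n\log\hat\alpha(z)+\frac{z^2}2=\sum_{j=3}^N\frac{\gamma_j(iz)}{j!\,n^{(j-2)/2}}+O(\Delta),
$$
$$
e^{z^2/2}\hat\alpha(z)^n=1+\sum_{j=1}^{N-2}\frac{P_j(iz)}{n^{j/2}}+O(\Delta).
$$
Put $U=\sum_{j=1}^{N-2}Q_jn^{-j/2}$ (so that $U=0$ if $N=2$). We apply (3.6) to $u_n$ and
to $(1+U)\varphi$; for both, the region $|t|>T^2$ is negligible. Uniformly on $B$, this gives
$$
u_n/\varphi=1+U+O(\Delta),\qquad Du_n/\varphi=\nabla U+O(\Delta).
$$
Moreover, $|U|+|\nabla U|\le n^{-1/2+\tau}$ on $B$. Therefore
$$
J_0=\int_B\frac{|\nabla U|^2}{1+U}\,\varphi\,dx+O\big(\Delta n^{-1/2+\tau}+\Delta^2\big).
$$
By the choice of $\tau$, the error is $O(n^{-(s-2)/2-\tau})$.

Expanding $1/(1+U)$, we have on $B$
$$
\frac{|\nabla U|^2}{1+U}=\sum_{j=2}^{N-1}\frac{G_j(x)}{n^{j/2}}
+O\big((1+|x|)^Cn^{-N/2}\big),
$$
$$
G_j=\sum_{l=2}^j(-1)^l\sum_{r_1+\dots+r_l=j}
(\nabla Q_{r_1}\cdot\nabla Q_{r_2})\,Q_{r_3}\cdots Q_{r_l}.
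$$
By (3.8), the integrals of $G_j\varphi$ over $B$ may be extended to $\R^d$ with error
$O(n^{-s})$. All monomials in $P_j$ have degrees of the same parity as $j$. Hence
$Q_j(-x)=(-1)^jQ_j(x)$ and $G_j(-x)=(-1)^jG_j(x)$. So the integrals with odd $j$ vanish,
while $\int G_{2j}\varphi\,dx=c_j$ by (1.3). It remains to observe that $2k\le N-1$,
that $k+1>(s-2)/2$, and that $N/2\ge(s-1)/2$. \qed

\pf{Proof of Theorem 1.2} Take $\ell=\max(L_n,n^{-(s-2)/2})$. Then
$\ell=n^{-(s-2)/2+o(1)}$. Consequently $\ep^K\le\ell\le\ep^{1/K}$ for a suitable $K$, and
$S\sqrt n/b_n\to1$. Increase $A$, if necessary, so that $A\ge2K+8$. The theorem follows
from Lemma 7.1 and Proposition 6.1, the latter applied with $\eta/2$ in place of $\eta$. \qed

\section{\bf Necessity of the tail conditions. Lower bounds}

We shall use the elementary identities
$$
L(x)=x^2\,\P\{|X|>x\}+2\int_x^\infty u\,\P\{|X|>u\}\,du, \eqno(8.1)
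$$
$$
\E|X|^p=(p-2)\int_0^\infty x^{p-3}L(x)\,dx\qquad(p>2). \eqno(8.2)
$$
To apply Theorem 1.2 in the converse direction, we must first recover its moment hypothesis.

\stm{Lemma 8.1}{Let $s>2$, $k=[(s-2)/2]$ and $\E|X|^{2k+1}<\infty$. Suppose that, for every
large integer $i$, the interval $[2^i,2^{i+1})$ contains an $n$ with
$|R_{n,s}|\le Cn^{-(s-2)/2}$. Then $\E|X|^p<\infty$ for all $p<s$.}

\pf{Proof} Call such integers $n$ good, and let $s_0=\sup\{p:\E|X|^p<\infty\}$.
For good $n$ we have $I(Z_n\|Z)=O(n^{-c})$. By (5.4) and the monotonicity of $L$, it follows
that $L(x)=O(x^{-c})$. So $s_0>2$, by (8.2).

Suppose that $s_0<s$, and put $k_0=[(s_0-2)/2]$. For good $n$ and some $c>0$,
$$
R_{n,s_0}=R_{n,s}+\sum_{k_0<j\le k}c_jn^{-j}=O\big(n^{-(s_0-2)/2-c}\big).
$$
The lower bound of Theorem 1.2, with $s_0$ in place of $s$, gives
$$
L\big(2\sqrt{(s_0-2)\,n\log n}\big)=O\big(n^{-(s_0-2)/2-c'}\big)
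$$
for good $n$, with some $c'>0$. By monotonicity, $L(x)=O(x^{2-s_0-c'})$. In view of (8.2),
this contradicts the definition of $s_0$. \qed

\pf{Proof of Theorem 1.1} Each of $a)$--$c)$ implies that $\E|X|^p<\infty$ for all $p<s$,
and in particular for $p=2k+1$. By Lemma 8.1, so does each of $a')$--$c')$ together with
$\E|X|^{2k+1}<\infty$. Thus in all cases Theorem 1.2 applies, and with $\eta=\frac12$ it gives
$$
\tfrac12L\big(\tfrac32b_n\big)-n^{-(s-2)/2-c}\le|R_n|\le
\tfrac32L\big(\tfrac12b_n\big)+n^{-(s-2)/2-c}. \eqno(8.3)
$$
The function $L$ is monotone, and $b_{n+1}-b_n$ is of order $b_n/n$. Hence $a')$, $b')$
and $c')$ are equivalent, respectively, to
$$
L(x)=O(x^{2-s}),\qquad L(x)=o(x^{2-s}),\qquad\int_1^\infty x^{s-3}L(x)\,dx<\infty .
$$
By (8.1) and (8.2), these are the conditions $a)$, $b)$ and $c)$. \qed

\pf{Proof of Corollary 1.3} $a)$ All moments of order less than $s$ are finite. By (8.1) and
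Karamata's theorem, $L(x)\sim\frac s{s-2}\,x^2\,\P\{|X|>x\}$. Hence
$L(b_n)=n^{-(s-2)/2+o(1)}$ and $L((1\pm\eta)b_n)\sim(1\pm\eta)^{2-s}L(b_n)$.
Apply Theorem 1.2 and let $\eta\to0$.

$b)$ Either condition implies that $\E|X|^p<\infty$ for all $p<4$; for the first one, use
Lemma 8.1 with each $s<4$. So (8.3) holds with $s=4$, where $R_n=I(Z_n\|Z)-c_1/n$.
Since $b_n^{-2}\log b_n$ is of order $1/n$, the bound $R_n=O(1/n)$ is equivalent to
$L(x)=O(x^{-2}\log x)$. By (8.1), this is the stated tail condition.

$c)$ Increasing $\delta_n$, we may assume that $\delta_n\ge1/\log n$ for $n\ge 2$. Choose
$n_1<n_2<\dots$ so that $\sum_j j\delta_{n_j}\le\frac12$ and $x_j=2b_{n_j}\ge1$. Fix a unit
vector $e$. Let $Y$ take each of the values $\pm x_je$ with probability
$\frac12\,j\delta_{n_j}x_j^{-s}$, and let it be zero otherwise. Then
$\E|Y|^2\le\E|Y|^s\le\frac12$. Let $X$ be the sum of $Y$ and an independent centered normal
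vector, chosen so that $X$ has identity covariance matrix. This normal vector is
non-degenerate, so $I(X)<\infty$, and clearly $\E|X|^s<\infty$. For large $j$,
$$
L\big(\tfrac32b_{n_j}\big)\ge c\,j\delta_{n_j}x_j^{2-s}
=c'j\,\delta_{n_j}(n_j\log n_j)^{-(s-2)/2}.
$$
The lower bound of Theorem 1.2 with $\eta=\frac12$ finishes the proof. \qed

\end{document}
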